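\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\qed{\hspace*{\fill}\rule{1.5ex}{1.5ex}\par}
\newcommand{\cH}{{\cal H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}

\begin{document}
\title{Optimal Visible Compression Rate For Mixed States\\
Can Lie Below Entanglement Of Purification At Every Block Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayashi \cite{Hay} identified the optimal visible compression rate of a
mixed-state ensemble with the regularized entanglement of purification of
the associated classical-quantum state. Entanglement of purification was
recently proved nonadditive for Werner states \cite{KG,BN}, but these states
do not describe ensembles. We prove that the regularization in the
compression formula cannot be removed, even approximately. In dimension $d$,
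the one-letter value can exceed the rate by $(1-o(1))\ln\ln d$. For one fixed
finite ensemble, the $n$-letter value exceeds the rate for every $n$. The
one-letter formula already fails for four commuting states, so entanglement
of purification is nonadditive even on classical probability distributions.
\end{abstract}

\maketitle

{\it Introduction:~}
Optimal rates in quantum information theory are often known only as limits
of entropic optimizations over many copies. One then asks whether a few
copies suffice. For the classical capacity of a channel, one copy does not
\cite{Has}. For the quantum capacity, each fixed number of copies fails for
some channel depending on that number \cite{Cub}. This paper treats the same
question for visible compression.

Schumacher \cite{Sch} showed that an ensemble of pure states can be
compressed to the entropy of its average. M.~Horodecki \cite{Ho1,Ho2} studied
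ensembles $(p_x,W_x)$ of mixed states whose label $x$ is known to the
encoder, and gave a limiting expression for the optimal rate $R(W,p)$.
Hayashi \cite{Hay} proved that
\begin{align}
R(W,p)=\lim_{n\to\infty}\frac1nE_p(\rho^{\otimes n}),\quad
\rho=\sum_xp_x\pr{x}\otimes W_x, \label{hay}
\end{align}
where $E_p$ is the entanglement of purification of Terhal {\it et al.}
\cite{THLD}. He noted that additivity of $E_p$ would give
$R(W,p)=E_p(\rho)$, and left this open.

Meanwhile, the additivity of $E_p$ has been studied in its own right. Chen
and Winter \cite{CW} proved a convexity property of the regularization and
used it to obtain numerical evidence of nonadditivity for two-qubit Werner
states. Krohn-Grimberghe \cite{KG} and Baghali Khanian and Negari \cite{BN}
have now given proofs. These counterexamples are not classical-quantum, so
they leave Hayashi's question undecided. For classical states, Negari and
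Baghali Khanian \cite{NB} proved nonadditivity at R\'enyi orders below one
and left the von Neumann case open. Polloreno and Smith \cite{PS} proved
additivity for the doubly symmetric binary source. Polloreno \cite{Pol} showed
that regularization is needed for visible compression with free shared
randomness, a task governed by a different quantity.

Here we show that
\begin{align}
R(W,p)<\frac1nE_p(\rho^{\otimes n}) \label{strict}
\end{align}
can hold with an arbitrarily large gap, can hold for all $n$ at once, and can
hold at $n=1$ for commuting states. We first construct signals that several
different decoders reproduce exactly. A long code exploits this freedom,
whereas a short purification must pay for the uncertainty in how much freedom
there is. Next, we show that equality in (\ref{strict}) would force all
optimal purifications to have the same Lagrange multiplier. Together with
symmetry, this condition gives the other two statements.

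\medskip
{\it Entanglement of purification and its regularization:~}
All spaces are finite dimensional and all logarithms are natural. We write
$H$ for the von Neumann or Shannon entropy, $D$ for the relative entropy, and
$F(\sigma,\tau)=\Tr|\sqrt\sigma\sqrt\tau|$ for the fidelity. For a state
$\rho$ on $\cH_A\otimes\cH_B$,
\begin{align*}
E_p(\rho)=\min_\psi H(\omega),\qquad \omega=\Tr_{AA'}\pr\psi ,
\end{align*}
where $\psi$ runs over the purifications of $\rho$ on $AA'BB'$. The minimum is
attained \cite{THLD}. Put
$E_p^\infty(\rho)=\lim_nE_p(\rho^{\otimes n})/n$. We use three known
properties.
\begin{description}
\item[\bf P1](Subadditivity \cite{THLD})
$E_p(\rho\otimes\sigma)\le E_p(\rho)+E_p(\sigma)$. Hence
$E_p^\infty(\rho)\le E_p(\rho^{\otimes n})/n$ for every $n$.
\item[\bf P2](Extensions) For $\rho$ as in (\ref{hay}),
\begin{align*}
E_p(\rho)=\min\Bigl\{H\Bigl(\sum_xp_x\omega_x\Bigr)\Bigm|
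\Tr_{B'}\omega_x=W_x\Bigr\}.
\end{align*}
\item[\bf P3](Mixing, Theorem 3 of \cite{CW}) If $\rho=\sum_is_i\rho_i$ is a
convex combination of states, then
\begin{align*}
E_p^\infty(\rho)-H(\rho)\le\sum_is_i\bigl(E_p^\infty(\rho_i)-H(\rho_i)\bigr).
\end{align*}
\end{description}
To see {\bf P2}, note that measuring $A$ in a purification leaves extensions
$\omega_x$ on $BB'$. Conversely, any extensions can be purified by a system
$A'$ that also holds a copy of $x$.

\medskip
{\it Visible state compression:~}
A visible code of length $n$ consists of a memory space, an arbitrary map
from label sequences to states of the memory, and a decoding channel. Its
error is the average of $1-F^2$ between the decoded state and
$W_{x_1}\otimes\cdots\otimes W_{x_n}$, for independent labels with law $p$.
The rate $R(W,p)$ is the infimum of
$\varlimsup\frac1n\ln(\text{memory dimension})$ over sequences of codes whose
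error tends to zero. By (\ref{hay}), it equals $E_p^\infty(\rho)$. Our result
is as follows.

{\it Theorem:}
(i) For every integer $k\ge2$, there is an ensemble in dimension $d=k^{2k}$
such that, for all $n\ge1$,
\begin{align}
\frac1nE_p(\rho^{\otimes n})-R(W,p)\ge\frac{\ln k-4}{n}-\frac12 .
\label{gap}
\end{align}
In particular,
\begin{align}
E_p(\rho)-R(W,p)\ge\ln\ln d-\ln\ln\ln d-6. \label{gapd}
\end{align}

(ii) There is an ensemble of $3\cdot2^{16}$ states in dimension $2^{32}$ for
which (\ref{strict}) holds for every $n\ge1$.

(iii) There are four equiprobable commuting states in dimension $11$ for which
$R(W,p)<E_p(\rho)$.

By (i), no fixed block length approximates the rate to within any constant
independent of the ensemble. By (ii), the infimum over $n$ need not be
attained even when $n$ may depend on the ensemble. By (iii), some classical
state satisfies $E_p(\rho^{\otimes n})<nE_p(\rho)$ for all large $n$.

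\medskip
{\it Construction of the ensembles for (i) and (ii):~}
Fix an integer $q\ge2$. A {\it site} is a space
$\mathbb C^q\otimes\mathbb C^q$ with basis $\ket{b,y}$, where
$b,y\in\mathbb Z_q$. Let $U\ket{b,y}=\ket{b,y+b}$. For a slope
$w\in\{0,1\}$, define the decoder
\begin{align*}
\nu_w(\sigma)=U^w\Bigl(\frac Iq\otimes\sigma\Bigr)U^{-w}.
\end{align*}
With the Fourier basis $\ket{\tilde a}=q^{-1/2}\sum_ye^{2\pi iay/q}\ket y$,
put
\begin{align*}
L_{w,a}=\frac1q\sum_b\pr{b,a+wb},\quad
N_a=\frac Iq\otimes\pr{\tilde a}.
\end{align*}
Fourier vectors are eigenvectors of the shift. Therefore
\begin{align}
L_{w,a}=\nu_w(\pr a),\quad
N_a=\nu_0(\pr{\tilde a})=\nu_1(\pr{\tilde a}). \label{dec}
\end{align}
Thus $L_{w,a}$ calls for a particular decoder, while either decoder serves for
$N_a$.

Now take $k$ sites and a distribution $\mu$ on $\{0,\dots,k\}$. A label is
$x=(\kappa,w_1,\dots,w_\kappa,a_1,\dots,a_k)$, where $\kappa$ has law $\mu$ and
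the remaining entries are independent and uniform. Its signal is
\begin{align*}
W_x=\bigotimes_{j\le\kappa}L_{w_j,a_j}\otimes\bigotimes_{j>\kappa}N_{a_j}.
\end{align*}
Write $\bar\kappa=\E\kappa$ and $r=k\ln q+\bar\kappa\ln2$. For $n$ independent
labels, let $M_n=\kappa_1+\dots+\kappa_n$. We shall prove
\begin{align}
R(W,p)&\le r,\label{direct}\\
E_p(\rho^{\otimes n})&\ge n\Bigl(r-\frac{\bar\kappa}q\Bigr)+H(M_n)-4 .
\label{conv}
\end{align}
We call these the direct and the converse part. By (\ref{hay}), they give
\begin{align}
r-\bar\kappa/q\le R(W,p)\le r. \label{sand}
\end{align}

For (i), take $q=k$ and $\mu$ uniform. Then $\bar\kappa/q=1/2$ and
$H(M_n)\ge H(\kappa_1)\ge\ln k$, which gives (\ref{gap}). Inequality
(\ref{gapd}) follows from $\ln\ln d=\ln k+\ln2+\ln\ln k$.

The term $H(M_n)$ is analogous to the logarithmic overhead of one-shot
classical coding and channel simulation \cite{AO,BG,LE}. The idea of spreading
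a source over many scales comes from that setting \cite{BG,LE}. Relation
(\ref{dec}) is what lets the effect appear in $E_p$.

\medskip
{\it Proof of direct part:~}
Fix $\epsilon>0$, and draw a list of
$\ell=\lceil2^{n(\bar\kappa+2\epsilon)}\rceil$ independent uniform strings in
$\{0,1\}^{nk}$. A sequence of $n$ labels prescribes the slopes at $M_n$ of the
$nk$ sites. The encoder looks for a string $v$ in the list that agrees with
all prescribed slopes. It stores the index of $v$, together with $\ket a$ for
each site carrying $L_{w,a}$ and $\ket{\tilde a}$ for each site carrying
$N_a$. The decoder applies $\nu_{v_j}$ at site $j$.

By (\ref{dec}), the output is exact whenever such a string exists. Averaged
over lists, the probability that none exists is
\begin{align*}
\E(1-2^{-M_n})^\ell\le
\Pr\{M_n>n(\bar\kappa+\epsilon)\}+e^{-2^{n\epsilon}}\to0 .
\end{align*}
Some fixed list does at least as well. The memory has dimension
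$\ell q^{nk}$, and letting $\epsilon\to0$ proves (\ref{direct}).\qed

\medskip
{\it Proof of converse part:~}
We need the fact that mixing states of different effective dimensions costs
the entropy of the mixing variable.

{\it Lemma 1:}
Let $M$ be a random variable taking finitely many integer values, and let
$\lambda\ge4/3$ and $d_0>0$. Suppose that states $\omega^{(m)}$ on a common
space satisfy $\Tr(\omega^{(m)})^2\le1/(d_0\lambda^m)$. Then
$\omega=\E\,\omega^{(M)}$ satisfies
\begin{align*}
H(\omega)\ge\ln d_0+(\E M)\ln\lambda+H(M)-4 .
\end{align*}

We first deduce (\ref{conv}). Take any extensions $\omega_x$ of the $n$-letter
signals $W_x$. By monotonicity of the fidelity,
\begin{align*}
\Tr\omega_x\omega_{x'}\le F^2(\omega_x,\omega_{x'})\le F^2(W_x,W_{x'}).
\end{align*}
The states $N_a$ are mutually orthogonal, so the mean of $F^2$ over two
independent choices is $1/q$. Distinct states $L_{w,a}$ of equal slope are
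orthogonal. Two of different slope share exactly one basis vector, so they
have $F^2=1/q^2$. The mean of $F^2$ over two independent choices of $L_{w,a}$
is therefore
\begin{align*}
\frac1{2q}+\frac1{2q^2}=\frac1{q\lambda},\qquad
\lambda=\frac{2q}{q+1}\ge\frac43 .
\end{align*}

Fix $\kappa_1,\dots,\kappa_n$ with sum $m$, and average $\omega_x$ over the
other entries of the labels. Since $F$ is multiplicative, this average has
purity at most $q^{-nk}\lambda^{-m}$. Purity is convex, so the same bound holds
for the average $\omega^{(m)}$ conditioned only on $M_n=m$. Now Lemma 1,
{\bf P2} and $\ln\lambda\ge\ln2-1/q$ give (\ref{conv}).

To prove Lemma 1, let $u$ be uniform on $(0,1)$ and independent of $M$, and
put $Z=d_0\lambda^Mu^2$. For a projection $P$ of rank $j$, the Cauchy--Schwarz
inequality gives
\begin{align*}
\Tr P\omega\le\E\min\Bigl\{1,\sqrt{j/(d_0\lambda^M)}\Bigr\}=\Pr\{Z\le j\}.
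\end{align*}
Hence the law of $\lceil Z\rceil$ majorizes the spectrum of $\omega$. Writing
$h$ for differential entropy, we obtain
\begin{align*}
H(\omega)\ge H(\lceil Z\rceil)\ge h(Z)=\E\ln Z+h(\ln Z).
\end{align*}
Here $\E\ln Z=\ln d_0+(\E M)\ln\lambda-2$.

The variable $-2\ln u$ is exponential with mean $2$. It therefore equals
$g\ln\lambda+s$, where the integer $g$ and the remainder $s\in[0,\ln\lambda)$
are independent. The density of $s$ is at most
$[2(1-\lambda^{-1/2})]^{-1}\le(2-\sqrt3)^{-1}<e^2$. Conditioning on $g$ yields
\begin{align*}
h(\ln Z)\ge h(M\ln\lambda-s)=H(M)+h(s)\ge H(M)-2 .
\end{align*}
This proves Lemma 1, and with it (i).\qed

\medskip
{\it A necessary condition for additivity:~}
Parts (ii) and (iii) rest on a differential form of {\bf P3}. The use of
{\bf P3} against additivity is due to Chen and Winter \cite{CW}. First-order
optimality conditions were applied to the additivity of entanglement of
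formation in \cite{Pom}.

For a purification $\psi$ with marginal $\omega$ on $BB'$, let $K=-\ln\omega$
on the support of $\omega$ and $K=0$ on its kernel.

{\it Lemma 2:}
Let $\psi$ be an optimal purification of a bipartite state $\rho$, and let
$\Pi$ be the support projection of $\rho$. There is a unique Hermitian operator
$C=\Pi C\Pi$ on $AB$ with
\begin{align}
\Pi K\ket\psi=C\ket\psi . \label{mult}
\end{align}
If $E_p(\rho)=E_p^\infty(\rho)$, then $C$ is the same for all optimal
purifications. In that case it commutes with every unitary $V_A\otimes V_B$
that leaves $\rho$ invariant.

{\it Proof.}
The function $-s^2\ln s^2$ is even and continuously differentiable. Applying it
to the Schmidt coefficients shows that $-\Tr\omega\ln\omega$ is continuously
differentiable in $\psi$, also where the rank of $\omega$ changes. Its
derivative in the direction $\phi$ is $2{\rm Re}\langle\phi|(K-1)\ket\psi$.

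Consider the map $\psi\mapsto\Tr_{A'B'}\pr\psi$ from vectors in the range of
$\Pi\otimes I$ to Hermitian operators supported on $\Pi$. Its derivative at
$\psi$ is onto, since it sends $\frac12\Delta\rho^{-1}\psi$ to $\Delta$. The
Lagrange multiplier rule now gives (\ref{mult}). The operator $C$ is unique
because $\rho$ is invertible on its support. Also
$\Tr\rho C=\langle\psi|K\ket\psi=E_p(\rho)$.

Let $\Delta=\Pi\Delta\Pi$ be Hermitian and traceless. For small $t$, the vector
$(\rho+t\Delta)^{1/2}\rho^{-1/2}\psi$ purifies $\rho+t\Delta$. By
(\ref{mult}),
\begin{align*}
E_p(\rho+t\Delta)\le E_p(\rho)+t\Tr C\Delta+o(t).
\end{align*}
Bound $E_p(\rho-t\Delta)$ in the same way, using a second optimal purification
with multiplier $C'$. Apply {\bf P3} and {\bf P1} to the equal mixture of
$\rho\pm t\Delta$. The entropy terms contribute $O(t^2)$, so
\begin{align*}
E_p^\infty(\rho)\le E_p(\rho)+\frac t2\Tr(C-C')\Delta+o(t).
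\end{align*}
If $E_p^\infty(\rho)=E_p(\rho)$, taking both signs of $t$ shows that $C-C'$ is
a multiple of $\Pi$. The multiple is zero because $\Tr\rho C=\Tr\rho C'$.
Finally, if $V=V_A\otimes V_B$ leaves $\rho$ invariant, then $V\psi$ is optimal
and has multiplier $VCV^\dagger$.\qed

\medskip
{\it Proof of (ii):~}
Take the ensemble above with $k=1$, $q=2^{16}$ and $\mu(1)=t$. Denote its state
by $\rho_t$ and its rate by $R(t)$. By (\ref{sand}), $R(t)$ is almost linear in
$t$, with slope $\ln2$. We show that equality at a finite block length would
make it too concave for this.

First we choose the prior. By {\bf P3}, $R(t)-H(\rho_t)$ is convex, so $R$ is
continuous on $(0,1)$. By (\ref{sand}), the function
\begin{align*}
R(t)-\ln q-t\ln2+\frac{16}q\Bigl(t-\frac12\Bigr)^2
\end{align*}
is nonpositive at $t=1/2$ and positive at $t=1/4$ and $t=3/4$. Its minimum on
$[1/4,3/4]$ is thus attained at an interior point $t_0$. For small $\delta$,
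\begin{align}
R(t_0+\delta)\ge R(t_0)+g\delta-\frac{16}q\delta^2,\quad
|g-\ln2|\le\frac8q, \label{below}
\end{align}
where $g=\ln2-32(t_0-\frac12)/q$. We claim that the ensemble with prior $t_0$
satisfies (ii). Suppose instead that $E_p(\rho_{t_0}^{\otimes n})=nR(t_0)$ for
some $n$. Let $\psi,\omega,K,\Pi,C$ be as in Lemma 2 for
$\rho_{t_0}^{\otimes n}$.

Next we determine $C$. Diagonal phases on the label or on $b$, in any one copy,
are local symmetries. For fixed labels and fixed values of $b$, the support is
one dimensional. Hence $C$ is diagonal, and its entries are indexed by a pair
$(x,b)$ for each copy.

Consider the four unitaries that send $\ket{b,y}$ to
\begin{align*}
\ket{b+1,y},\quad\ket{b,y+1},\quad e^{2\pi iy/q}\ket{b,y},\quad\ket{-b,y-b}.
\end{align*}
Each permutes the states $L_{w,a}$ and permutes the states $N_a$. The last one
exchanges $L_{0,a}$ and $L_{1,a}$. Combined with the matching permutation of
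labels, each is a local symmetry. Together they act transitively on the pairs
$(x,b)$ with $\kappa=1$, and on those with $\kappa=0$. Permutations of the
copies are local symmetries too. Thus $C=c(M_n)$ for some function $c$.

By {\bf P1}, $\psi\otimes\psi$ is optimal for $2n$ copies and attains
$2nR(t_0)$. Its multiplier has entries $c(m)+c(m')$. By the same symmetry
argument, they depend only on $m+m'$. Therefore
$c(m+1)+c(0)=c(m)+c(1)$, and on the range of $\Pi$,
\begin{align}
C=c(0)+\gamma M_n \label{aff}
\end{align}
for a real number $\gamma$.

Now we bound the variance of $K$ in the state $\omega$. Write
$\Pi=\prod_i\Pi_i$, where $\Pi_i$ is the support projection of copy $i$. Then
$1-\Pi\le\sum_i(1-\Pi_i)$. By (\ref{mult}) and (\ref{aff}),
\begin{align*}
{\rm Var}\,K\le\frac{n\gamma^2}4+\sum_i\|(1-\Pi_i)K\psi\|^2 .
\end{align*}
Put $\sigma_i=I_{B_i}\otimes\Tr_{B_i}\omega$, and let $K_i=-\ln\sigma_i$ on its
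support and $K_i=0$ elsewhere. This operator commutes with $\Pi_i$, so
$(1-\Pi_i)K_i\psi=0$. Hence the $i$-th summand is at most
$\|(K-K_i)\psi\|^2$.

We estimate this norm in the standard way (cf.~\cite{DF}). Let $(\alpha_j,e_j)$
and $(\beta_l,f_l)$ be the positive eigenvalues and the corresponding
eigenvectors of $\omega$ and $\sigma_i$. Let $\xi=\ln(\alpha_j/\beta_l)$ with
probability $\alpha_j|\langle e_j|f_l\rangle|^2$. Then
$\|(K-K_i)\psi\|^2=\E\xi^2$. Since $B_i$ has dimension $q^2$, we have
$\omega\le q^2\sigma_i$. Therefore
\begin{align*}
\E e^{\xi}=\Tr\omega^2\sigma_i^{-1}\le q^2,\qquad
\E e^{-\xi}\le\Tr\sigma_i=q^2 .
\end{align*}
It follows that $\Pr\{|\xi|>s\}\le\min\{1,2q^2e^{-s}\}$. Integration gives
$\E\xi^2\le(1+\ln(2q^2))^2+1<572$. Altogether,
\begin{align}
{\rm Var}\,K\le nv,\qquad v=\gamma^2/4+572. \label{var}
\end{align}

Finally we vary the prior. Let $\omega_x$ be the extensions given by $\psi$, and
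let $\omega(\delta)$ be their average under the prior $t_0+\delta$. Projecting
(\ref{mult}) onto the label sequence $x$ gives
$\Tr\omega_xK=c(0)+\gamma M_n(x)$. Hence
$\Tr\omega(\delta)K=nR(t_0)+n\gamma\delta$. By {\bf P1} and {\bf P2},
\begin{align*}
nR(t_0+\delta)&\le H(\omega(\delta))\\
&=nR(t_0)+n\gamma\delta-D(\omega(\delta)\|\omega).
\end{align*}
The Gibbs variational inequality with $s=\gamma\delta/v$, together with
(\ref{var}), gives
\begin{align*}
D(\omega(\delta)\|\omega)&\ge s\Tr\omega(\delta)K-\ln\Tr\omega e^{sK}\\
&\ge\frac{n\gamma^2\delta^2}{2v}-O(|\delta|^3)
\end{align*}
as $\delta\to0$ with $n$ fixed. Thus
\begin{align*}
R(t_0+\delta)\le R(t_0)+\gamma\delta-\frac{\gamma^2}{2v}\delta^2+O(|\delta|^3).
\end{align*}
Comparison with (\ref{below}) forces $\gamma=g$ and $g^2/v\le32/q$. But
$0.48<g^2<0.49$, so $g^2/v>0.48/573>8\cdot10^{-4}$, whereas
$32/q<5\cdot10^{-4}$. This contradiction proves (ii).\qed

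\medskip
{\it Proof of (iii):~}
Let $x$ be uniform on $\{1,2,3,4\}$. Index a basis of $\cH_B$ by the eleven
subsets $y\subset\{1,2,3,4\}$ of size $1$, $2$ or $4$. For small $\epsilon>0$,
let $W_x$ be diagonal, with $W_x(y)=0$ for $x\notin y$ and otherwise
\begin{align*}
W_x(y)=\begin{cases}
1-3\epsilon-\epsilon^3,&|y|=1,\\
\epsilon,&|y|=2,\\
\epsilon^3,&|y|=4.
\end{cases}
\end{align*}
We show that an optimal purification breaks the permutation symmetry in a way
that Lemma 2 forbids under additivity. The example uses the dependence of
entropy on the phases of overlaps, studied by Jozsa and Schlienz \cite{JS}. All
implied constants below are absolute.

First we show that pure extensions suffice. Put $Q_y=\pr y\otimes I_{B'}$. Any
vectors $\phi_x$ with $\|Q_y\phi_x\|^2=W_x(y)$ become purifications of $W_x$
once $y$ is copied into $B'$, and this copying preserves inner products. In
particular, $E_p(\rho)\le\ln4$.

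Let $\omega_x$ be optimal extensions, with average $\omega$. Split off a largest
eigenvalue by writing $\omega_x=\pr{u_x}+\zeta_x$, where $\zeta_x\ge0$ and
$\zeta_xu_x=0$. Put
\begin{align*}
\tau=\frac14\sum_x\pr{u_x},\quad\zeta=\frac14\sum_x\zeta_x,\quad\eta=\Tr\zeta .
\end{align*}
Measuring $y$ gives mutual information $\ln4-O(\epsilon)$ about $x$. Holevo's
bound and $H(\omega)\le\ln4$ then imply $H(\omega_x)=O(\epsilon)$. Since
$H(\omega_x)\ge-\ln\|u_x\|^2\ge\Tr\zeta_x$, we get $\eta=O(\epsilon)$.

Rescale each block $Q_yu_x$ to norm $\sqrt{W_x(y)}$, choosing any direction in
the block if $Q_yu_x=0$. Call the resulting vector $\phi_x$. We have
$\|Q_yu_x\|^2=W_x(y)-\Tr Q_y\zeta_x$, and $W_x(y)=W_{x'}(y)$ whenever
$x,x'\in y$. Hence
\begin{align*}
\bigl|\langle\phi_x|Q_y\ket{\phi_{x'}}-\langle u_x|Q_y\ket{u_{x'}}\bigr|
\le\Tr Q_y(\zeta_x+\zeta_{x'}).
\end{align*}
The Gram matrices of $(\phi_x)$ and $(u_x)$ therefore differ by $O(\eta)$, and
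both equal $I+O(\epsilon)$. Let $H_0$ be the entropy of
$\frac14\sum_x\pr{\phi_x}$. By Weyl's inequality, the four largest eigenvalues
of $\omega=\tau+\zeta$ contribute $H_0+O(\eta)$ to $H(\omega)$, and each
remaining eigenvalue is at most $\eta$.

Let $P$ be the spectral projection of $\omega$ for its four largest
eigenvalues, and let $P_0$ be the support projection of $\tau$. The nonzero
eigenvalues of $\tau$ are close to $1/4$, so $\|P-P_0\|=O(\eta)$ and
$P_0\le2\sum_x\pr{u_x}$. The operator $\zeta_x$ annihilates $u_x$ and is
supported on the blocks $y\ni x$. On these blocks, each other $u_{x'}$ has
squared norm at most $\epsilon+\epsilon^3$. Thus $\Tr P\zeta=O(\epsilon\eta)$,
and the remaining eigenvalues sum to at least $\Tr(1-P)\zeta\ge\eta/2$. For
small $\epsilon$, we conclude that
\begin{align*}
H(\omega)\ge H_0+\frac\eta2\ln\frac1\eta-O(\eta)\ge H_0 .
\end{align*}

Consequently $E_p(\rho)$ is the minimum of $H(G/4)$ over the Gram matrices
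$G_{xx'}=\langle\phi_x|\phi_{x'}\rangle$ of pure extensions. These are exactly
the matrices
\begin{align}
G=(1-\epsilon^3)I+\epsilon S+\epsilon^3T, \label{gram}
\end{align}
where $S$ is Hermitian with zero diagonal and $|S_{xx'}|\le1$, and $T\ge0$ has
unit diagonal. Here $S$ collects the overlaps in the blocks with $|y|=2$, and
$T$ those in the block with $|y|=4$.

Fix a minimizer and put $\Lambda=-\ln(G/4)$. Every other matrix $G'$ of the
form (\ref{gram}) satisfies
\begin{align}
\Tr\Lambda(G'-G)\ge4D(G'/4\|G/4)>0 . \label{uniq}
\end{align}
Varying one entry of $S$ shows that $\Lambda_{xx'}\ne0$ and
$S_{xx'}=-\Lambda_{xx'}/|\Lambda_{xx'}|$ for $x\ne x'$. For any $S$ with
unimodular off-diagonal entries, Taylor expansion gives
\begin{align*}
H(G/4)=\ln4-\frac32\epsilon^2+\frac{\epsilon^3}{24}\Tr S^3+O(\epsilon^4).
\end{align*}
The choice $S_{xx'}=-1$ has $\Tr S^3=-24$. For small $\epsilon$, the minimizer
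therefore satisfies
\begin{align}
\Tr S^3<0 . \label{cube}
\end{align}

The corresponding purification is $\psi=\frac12\sum_x\ket{x,x}\ket{\phi_x}$. On
this vector, $K$ acts as the transpose of $\Lambda$ acting on the span of the
$\ket{x,x}$. By (\ref{mult}), the diagonal entry of $C$ at $(x,y)$ is
\begin{align*}
\frac1{W_x(y)}\sum_{x'}\langle\phi_x|Q_y\ket{\phi_{x'}}\Lambda_{x'x}.
\end{align*}
For $y=\{x\}$, $y=\{x,x'\}$ and $y=\{1,2,3,4\}$, this equals $\Lambda_{xx}$,
$\Lambda_{xx}-|\Lambda_{xx'}|$ and $(T\Lambda)_{xx}$, respectively.

Suppose now that $R(W,p)=E_p(\rho)$. By Lemma 2, these entries are invariant
under permutations of $\{1,2,3,4\}$. Hence $\Lambda=\alpha I-\beta S$ with
$\beta>0$, and $(TS)_{xx}$ is a constant $\theta$.

By (\ref{uniq}), $T$ is then the unique maximizer of $\Tr ST$ among positive
semidefinite matrices with unit diagonal. This semidefinite program is strictly
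feasible, so duality gives a diagonal $\Theta\ge S$ with $T(\Theta-S)=0$. Taking
diagonal entries shows that $\Theta=\theta I$. Thus $\theta$ is the largest
eigenvalue of $S$, and $T$ is supported on its eigenspace.

On the other hand, (\ref{gram}) says that $\epsilon^3T=f(S)$, where
\begin{align*}
f(z)=4e^{\beta z-\alpha}-\epsilon z-(1-\epsilon^3).
\end{align*}
This strictly convex function vanishes at every eigenvalue of $S$ other than
$\theta$. Hence $S$ has two or three distinct eigenvalues. We exclude both
cases.

Suppose there are two. Then $\Tr S=0$ and (\ref{cube}) force $\theta$ to have
multiplicity three, and $T$ is a positive multiple of the projection onto its
eigenspace. The Hermitian matrices supported there form a real space of
dimension nine, so some nonzero one has zero diagonal. Adding a small multiple
of it to $T$ preserves the constraints and the value of $\Tr ST$. This
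contradicts the uniqueness of $T$.

Suppose there are three. Then $S=z_0I+z_1\pr e+z_2\pr{e'}$ with orthonormal
$e,e'$ and $z_1z_2\ne0$. Both projections are linear combinations of $I$, $S$
and $S^2$, and these have constant diagonals. Hence $|e_x|=|e'_x|=1/2$. The
numbers $\chi_x=4e_x\overline{e'_x}$ are unimodular and sum to zero. For
$x\ne x'$,
\begin{align*}
16=16|S_{xx'}|^2=z_1^2+z_2^2+2z_1z_2\,{\rm Re}(\chi_x\overline{\chi_{x'}}).
\end{align*}
So ${\rm Re}(\chi_x\overline{\chi_{x'}})$ is the same for all pairs, and
$\sum_x\chi_x=0$ makes it $-1/3$. The real Gram matrix of the $\chi_x$ then has
rank three, which is impossible for vectors in a plane.

Hence $R(W,p)<E_p(\rho)$ for all sufficiently small $\epsilon>0$.\qed

\medskip
{\it Conclusion:~}
The limit in the formula (\ref{hay}) for the visible compression rate is
indispensable. Truncating it at any fixed block length can cause an arbitrarily
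large error, some finite ensembles admit no exact truncation, and the one-letter
formula fails even for commuting signals. Since $E_p^\infty$ is also the
entanglement cost of generating a state with sublinear communication
\cite{THLD}, the same three statements hold for that task.

The ensembles in (i) are explicit, and (\ref{sand}) gives their rate to within
$1/2$. The prior in (ii) is defined through a minimization, and we have not
computed how small $\epsilon$ must be in (iii). Our results do not rule out a
limit-free formula for $R(W,p)$ in terms of some other quantity. We also leave
open whether the gap can grow in proportion to $\ln d$, and whether it can be
unbounded for commuting states.

\end{document}
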